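\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{dsfont,mathrsfs}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\coloneqq}{\mathrel{\mathop:}=}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\N}{\mathds{N}}
\newcommand{\C}{\mathds{C}}
\newcommand{\R}{\mathds{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\applied}[2]{\langle #1,#2\rangle}
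\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title[Semigroups dominating AM-singular operators]
{On the Peripheral Point Spectrum and the Convergence of Semigroups that Dominate an AM-Singular Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the generator of a positive, irreducible and Abel bounded $C_0$-semigroup on an arbitrary Banach lattice has no non-zero imaginary eigenvalue if some operator of the semigroup dominates a non-zero positive AM-singular operator. This class contains the AM-compact, the strictly singular, the disjointly strictly singular and the Dunford--Pettis operators.

For each of these four types, and for all AM-singular operators on $L^p$, we also prove strong convergence, provided that the semigroup is bounded and has a non-zero fixed point.
\end{abstract}
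\maketitle

\section{Introduction}

M.~Gerlach proved in \cite{gerlach} that $\sigma_p(A)\cap i\R\subseteq\{0\}$ if $A$ generates a positive, irreducible and bounded $C_0$-semigroup $(T(t))$ on a Banach lattice with order continuous norm and $T(t_0)\geq K>0$ for a compact or a kernel operator $K$. For kernel operators he deduced strong convergence in the presence of a non-zero fixed point. These theorems continue work of G.~Greiner \cite{greiner} and W.~Arendt \cite{arendt} on semigroups of kernel operators and of E.~B.~Davies \cite{davies}, V.~Keicher \cite{keicher} and M.~Wolff \cite{wolff} on atomic spaces. For Markov semigroups on $L^1$, the convergence theorem is due to K.~Pich\'or and R.~Rudnicki \cite{pichor}.

Later, Gerlach and J.~Gl\"uck \cite[Thm.~3.9]{GG} found that it suffices for $K$ to be AM-compact, i.e.\ to map order intervals to relatively compact sets. Their theorem needs no continuity in time and weakens irreducibility, but it keeps the order continuous norm. They also treat semigroups on general Banach lattices that \emph{contain} an AM-compact operator, and compact minorants on spaces of continuous functions. Gl\"uck and M.~Haase \cite{GH} unified the two main theorems of \cite{GG} by means of quasi-compactness relative to a principal ideal. To our knowledge, \cite{GG} and \cite{GH} contain the strongest results of this type so far.

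In the present article, compactness of $K$ is replaced by a condition on the sublattices on which $K$ is an isomorphism. We call $K$ \emph{AM-singular} if each closed sublattice on which $K$ is bounded below meets every order interval in a compact set. Our main result, proved in Section~\ref{sec:spectrum}, reads as follows.

\begin{thm*}
Let $A$ generate a positive, irreducible and Abel bounded $C_0$-semigroup $(T(t))_{t\in[0,\infty)}$ on an arbitrary Banach lattice. If $T(t_0)\geq K>0$ for some $t_0\geq0$ and an AM-singular operator $K$, then $\sigma_p(A)\cap i\R\subseteq\{0\}$.
\end{thm*}

Besides AM-compact operators, the theorem admits strictly singular, disjointly strictly singular and Dunford--Pettis operators. On $L^p$ it admits every operator that fixes no lattice copy of $L^p(0,1)$, for instance a positive operator from $L^p$ into $L^q$, $1<p<q$, over a finite measure space. The spectral theory of such hyperbounded operators was studied by L.~Miclo \cite{miclo} and Gl\"uck \cite{glueck}, whereas here only a minorant has to be hyperbounded.

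For AM-compact $K$, the theorem can be reduced to \cite{GG} by passing to an $L^1$-space. This is impossible in general: Example~\ref{ex:noise} satisfies our hypotheses on $L^2$, although it dominates no non-zero positive AM-compact operator on any $L^p$. Strong continuity and Abel boundedness serve only to produce a subinvariant functional, see Theorem~\ref{thm:local}. Abel boundedness cannot be replaced by $\norm{T(t)}=O(t^\eps)$, see Example~\ref{ex:growth}.

In Section~\ref{sec:convergence} we turn to bounded irreducible semigroups with a non-zero fixed point. We prove strong convergence on every Banach lattice if $K$ is AM-compact, disjointly strictly singular or Dunford--Pettis, and on $L^p$ if $K$ is merely AM-singular. This follows from Theorem~\ref{thm:convergence}, which assumes neither irreducibility nor continuity in time and contains \cite[Thm.~3.9]{GG}. There is a counterpart for the powers of a single operator.

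Unlike \cite{gerlach,GG,GH}, we do not use the Jacobs--de Leeuw--Glicksberg decomposition. Our main tool is Lemma~\ref{lem:key}, which yields a vector $x>0$ and a positive operator $S$ such that $x\leq SKx$. The convergence theorems need, in addition, a substitute for order continuity (Lemma~\ref{lem:exhaust}) and a dichotomy for Markov semigroups, which is derived from classical ergodic theory in the appendix.

\section{Notation and Tools}

Throughout, $E$ is a real Banach lattice; our terminology is that of \cite{meyer}. Spectral notions refer to the complexification $E_\C$. For vectors, functionals and operators, $x>0$ means $x\geq0$ and $x\neq0$. The principal ideal generated by $e\geq 0$ is denoted by $E_e$, and the unit circle by $\Gamma$. An \emph{$L^p$-space} always has $1\leq p<\infty$.

\subsection{Positive Semigroups}
Let $R$ be a subsemigroup of a commutative group $G$ with $0\in R$ and $G=R-R$. We direct $R$ by writing $s\leq t$ if $t-s\in R$. The main cases are $R=[0,\infty)$, where $G$ is divisible, and $R=\N_0$. A \emph{semigroup} $\cT=(T(t))_{t\in R}$ is a family of bounded operators with $T(0)=I$ and $T(t+s)=T(t)T(s)$. No continuity is assumed unless we speak of a $C_0$-semigroup. We write $\fix(\cT)$ and $\fix(\cT')$ for the fixed spaces of $\cT$ and of its dual.

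A positive semigroup is \emph{irreducible} if $\{0\}$ and $E$ are its only closed invariant ideals. A functional $\phi\geq0$ is \emph{subinvariant} if $T(t)'\phi\leq\phi$ for all $t$. A $C_0$-semigroup with generator $A$ is \emph{Abel bounded} if $\sigma(A)$ lies in the closed left half plane and $\sup_{\lambda>0}\norm{\lambda(\lambda-A)^{-1}}<\infty$. Every bounded $C_0$-semigroup has this property. The next lemma is well known, cf.\ \cite[Sec.~2]{gerlach}.

\begin{lemma}\label{lem:fixed}
Let $\cT$ be a positive semigroup and let $e>0$ satisfy $T(t)e\geq e$ for all $t\in R$.
\begin{enumerate}[\upshape (a)]
\item If $\cT$ is bounded or an Abel bounded $C_0$-semigroup, there is $0<\phi\in\fix(\cT')$.
\item If there is a strictly positive subinvariant functional, then $e\in\fix(\cT)$.
\item If $\cT$ is irreducible and $\phi>0$ is subinvariant, then $\phi$ is strictly positive and $e$ is a quasi-interior fixed point.
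\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $\psi\geq0$ with $\applied{\psi}{e}=1$. If $\cT$ is bounded, the Markov--Kakutani theorem gives a fixed point $\phi$ in the weak$^*$ closed convex hull of the orbit of $\psi$. In the other case let $\phi$ be a weak$^*$ cluster point of $(\lambda(\lambda-A)^{-1})'\psi$ as $\lambda\downarrow0$. It vanishes on the range of $A$ and is therefore fixed. In both cases $\phi\geq0$ and $\applied{\phi}{e}\geq1$; in the second one we use that the resolvent is the Laplace transform of $\cT$ for $\lambda>0$ \cite[Thm.~5.3.1]{ABHN}.

(b) The functional vanishes at the positive vector $T(t)e-e$.

(c) The closed ideal $\{y:\applied{\phi}{\abs y}=0\}$ is invariant, and by (b) so is $\overline{E_e}$.
\end{proof}

\subsection{AM-Singular Operators}
A bounded operator $K$ on $E$ is \emph{bounded below} on a subspace $F$ if $\norm{Ky}\geq c\norm y$ for some $c>0$ and all $y\in F$. It is \emph{disjointly strictly singular} \cite{HR} if it is not bounded below on the span of any infinite sequence of disjoint non-zero vectors. Clearly, every strictly singular operator is of this kind. The operator $K$ is \emph{Dunford--Pettis} if it maps weakly compact sets to compact sets, and \emph{order weakly compact} if it maps order intervals to relatively weakly compact sets.

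\begin{definition}
A bounded operator $K$ on $E$ is \emph{AM-singular} if $F\cap[-u,u]$ is compact for every $u\in E_+$ and every closed sublattice $F$ on which $K$ is bounded below.
\end{definition}

If $K$ is AM-singular, then so is $SK$ for every bounded operator $S$. A closed sublattice of an $L^p$-space is either atomic or contains a lattice copy of $L^p(0,1)$. Hence, an operator on an $L^p$-space is AM-singular if and only if it is not bounded below on any such copy. We also recall that kernel operators on a Banach lattice with order continuous norm are AM-compact \cite[App.~A]{GG}.

\begin{prop}\label{prop:classes}
\begin{enumerate}[\upshape (a)]
\item AM-compact, disjointly strictly singular and Dunford--Pettis operators are AM-singular.
\item AM-singular operators are order weakly compact.
\item Let $E=L^p$ over a finite measure space and $1<p<q$. Every positive operator $K$ with $KE\subseteq L^q$ is disjointly strictly singular.
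\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $K$ be bounded below on a closed sublattice $F$. The AM-compact case is immediate. If $K$ is disjointly strictly singular, then $F$ contains no infinite disjoint sequence of non-zero vectors and is thus finite-dimensional. If $K$ is Dunford--Pettis, then all weakly compact subsets of $F$ are compact. In particular, $F$ contains no copy of $c_0$ and is a KB-space. The bounded directed set $F\cap[0,u]$ therefore has a largest element, so that $F\cap[-u,u]$ is an order interval of $F$. It is weakly compact \cite[Sec.~2.4]{meyer} and hence compact.

(b) If $K$ is not order weakly compact, then by Dodds' theorem \cite[Thm.~5.57]{AB} some interval $[0,u]$ contains a disjoint sequence $(x_n)$ with $\inf\norm{Kx_n}>0$. The sequence $(Kx_n)$ is weakly null, so we may assume by the Bessaga--Pe\l czy\'nski selection principle that it is basic. For some $c>0$ and all finite sums,
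\[ \Bigl\lVert\sum a_nKx_n\Bigr\rVert\geq c\max\abs{a_n}\geq \frac{c}{\norm u}\Bigl\lVert\sum a_nx_n\Bigr\rVert. \]
Thus $K$ is bounded below on the closed sublattice spanned by $(x_n)$, while $(x_n)$ has no convergent subsequence.

(c) Let $(x_n)$ be disjoint and normalized. Then $\abs{x_n}\to0$ weakly, and hence $K\abs{x_n}\to0$ in $L^1$. This sequence is bounded in $L^q$, so it tends to zero in $L^p$.
\end{proof}

\subsection{Representation by Markov Operators}\label{sec:rep}
Let $\cT$ be a positive semigroup with a fixed point $e>0$ and a strictly positive subinvariant functional $\phi$, normalized by $\applied{\phi}{e}=1$. By Kakutani's theorem we identify $E_e$ with $C(X)$ for a compact space $X$, and $e$ with $\one$. Then $\phi$ is represented by a Radon probability measure $\mu$ with full support, and
\[ \norm y_1\coloneqq\int\abs y\,d\mu\leq\norm\phi\norm y\qquad(y\in E_e). \]
Subinvariance, applied to $\norm f_\infty\one\pm f$, gives $\int T(t)f\,d\mu=\int f\,d\mu$ for $f\in C(X)$. Consequently, every operator $0\leq L\leq T(t)$ induces a positive contraction on $L^p(\mu)$ for $1\leq p\leq\infty$, again denoted by $L$. If $e$ is quasi-interior, the inclusion of $E_e$ extends to an injective lattice homomorphism $E\to L^1(\mu)$, and we regard $E$ as a sublattice of $L^1(\mu)$. Norms without a subscript refer to $E$.

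\begin{lemma}\label{lem:commute}
Let $0\leq L\leq T(t)$, let $\zeta\in\Gamma$ and let $f,g\in L^\infty(\mu)$ be complex valued. Then
\[ \norm{L(fg)-\zeta fLg}_1\leq\norm g_\infty\bigl(2\norm f_\infty\norm{T(t)f-\zeta f}_1\bigr)^{1/2}. \]
\end{lemma}
\begin{proof}
By approximation we may take $f$ and $g$ continuous. Put $T\coloneqq T(t)$. For $\omega\in X$, the Cauchy--Schwarz inequality yields
\[ \bigl\lvert L\bigl((f-\zeta f(\omega))g\bigr)(\omega)\bigr\rvert^2\leq\norm g_\infty^2\,\bigl(T\abs f^2-2\Real(\overline{\zeta f}\,Tf)+\abs f^2\bigr)(\omega). \]
The integral of the last bracket equals $2\Real\int\overline{\zeta f}(\zeta f-Tf)\,d\mu$.
\end{proof}

We shall repeatedly use that a monotone sequence in a relatively weakly compact subset of $E$ converges in norm, by Dini's theorem.

\begin{lemma}\label{lem:extend}
Let $e$ be quasi-interior and let $B\geq0$ be an order weakly compact operator on $E$ with $B'\phi\leq c\phi$ for some $c>0$. Then the extension of $B$ to $L^1(\mu)$ maps $L^\infty(\mu)$ into $E$. Moreover, $\norm{Bf_n}\to0$ whenever $(f_n)$ is bounded in $L^\infty(\mu)$ and $\norm{f_n}_1\to0$.
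\end{lemma}
\begin{proof}
First, let $f_n\in[0,e]\subseteq E$ with $\sum\norm{f_n}_1<\infty$. The limits $y_n\coloneqq\lim_mB(f_n\vee\dots\vee f_m)$ exist in $E$ and form a decreasing sequence in the closure of $B[0,e]$. This sequence converges, and its limit is zero because $\applied{\phi}{y_n}\leq c\sum_{k\geq n}\norm{f_k}_1$. As $0\leq Bf_n\leq y_n$, we obtain $\norm{Bf_n}\to0$.

Passing to moduli and subsequences gives the second assertion for continuous $f_n$. Thus $B$ is uniformly continuous from $([-e,e],\norm\cdot_1)$ to $E$. Both assertions follow, since $[-e,e]$ is $\norm\cdot_1$-dense in the unit ball of $L^\infty(\mu)$.
\end{proof}

\section{Triviality of the Peripheral Point Spectrum}\label{sec:spectrum}

We begin with the lemma on which the main results rest. Estimate \eqref{eq:garsia} adapts Garsia's proof \cite{garsia} of the maximal ergodic theorem.

\begin{lemma}\label{lem:key}
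Let $0\leq K\leq T$ be operators on $E$, where $K$ is order weakly compact. Let $e\in E_+$ and $\psi\in E'_+$ satisfy $Te=e$, $T'\psi\leq\psi$ and $\applied{\psi}{Ke}>0$. Fix $\lambda>\norm T$. Then there are $a>0$ and $x\in[0,e]$ such that
\[ \applied{\psi}{x}>0\quad\text{and}\quad x\leq SKx,\qquad\text{where } S\coloneqq a\sum_{j=0}^\infty\lambda^{-j-1}T^j. \]
\end{lemma}
\begin{proof}
Note that $\lambda>1$. We identify $E_e$ with $C(X)$ and regard $\psi$ as a measure on $X$. Choose $a$ so large that
\[ h\coloneqq\log(1+a)K\one-(\log\lambda)\one \]
satisfies $\int h\,d\psi>0$. Define
\[ w_0\coloneqq\one,\qquad w_{n+1}\coloneqq\one\wedge\lambda^{-1}(T+aK)w_n. \]
By induction, $(w_n)$ is decreasing and $w_n\geq\lambda^{-n}\one$. Hence $v_n\coloneqq-\log w_n$ is an increasing sequence in $C(X)_+$.

We first show that $\applied{\psi}{w_n}$ stays away from zero. For each $\omega\in X$, the masses of the measures $f\mapsto((T-K)f)(\omega)$ and $f\mapsto(Kf)(\omega)$ add up to one. Jensen's inequality therefore gives
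\begin{align*}
\log\bigl((T+aK)w_n\bigr)&\geq(T-K)\log w_n+K\log\bigl((1+a)w_n\bigr)\\
&=-Tv_n+\log(1+a)K\one.
\end{align*}
Thus $v_{n+1}\leq Tv_n-h$ on $O_n\coloneqq\{w_{n+1}<1\}$, while $v_{n+1}=0$ outside $O_n$. It follows that
\begin{equation}\label{eq:garsia}
\int_{O_n}h\,d\psi\leq\int Tv_n\,d\psi-\int v_{n+1}\,d\psi\leq\int(v_n-v_{n+1})\,d\psi\leq0.
\end{equation}
Consequently,
\[ \applied{\psi}{w_{n+1}}\geq\psi(X\setminus O_n)\geq\delta\coloneqq\norm h_\infty^{-1}\int h\,d\psi>0. \]

Since $K$ is order weakly compact, the decreasing sequence $(Kw_n)$ converges in $E$ to some $y\in[0,e]$. For $k\geq n$ we have $w_{k+1}\leq\lambda^{-1}Tw_k+a\lambda^{-1}Kw_n$, and iteration yields
\begin{equation}\label{eq:iterate}
w_{n+m}\leq\lambda^{-m}e+SKw_n\qquad(m,n\in\N).
\end{equation}
Apply $\psi$ to \eqref{eq:iterate} and let first $m$ and then $n$ tend to infinity. This gives $\applied{\psi}{Sy}\geq\delta$. Applying $K$ instead gives $y\leq KSy$, and hence $Sy\leq SK(Sy)$. As $0\leq Sy\leq\frac{a}{\lambda-1}e$, a positive multiple $x$ of $Sy$ has the required properties.
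\end{proof}

The following theorem involves neither irreducibility nor any assumption on growth or continuity.

\begin{theorem}\label{thm:local}
Let $\cT=(T(t))_{t\in[0,\infty)}$ be a positive semigroup on $E$ with a strictly positive subinvariant functional $\phi$. Let $z\in E_\C$ and $\alpha\in\R\setminus\{0\}$ satisfy $T(t)z=\exp(i\alpha t)z$ for all $t\geq0$. Then $K\abs z=0$ for every $t_0\geq 0$ and every AM-singular operator $K$ with $0\leq K\leq T(t_0)$.
\end{theorem}
\begin{proof}
Put $e\coloneqq\abs z$ and assume that $Ke>0$. Since $e\leq T(t)e$, Lemma~\ref{lem:fixed} shows that $e\in\fix(\cT)$. We may thus use the representation of Section~\ref{sec:rep}, in which $z$ is a continuous function of modulus one. By Lemma~\ref{lem:commute} and induction,
\[ T(t)z^n=\exp(in\alpha t)z^n\qquad(n\in\N,\ t\geq0). \]
As $\mu$ is invariant and $\alpha\neq0$, it follows that $\int z^n\,d\mu=0$ for all $n\in\N$. Hence $(z^n)$ is orthonormal in $L^2(\mu)$.

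Choose $s\geq0$ with $\alpha(t_0+s)\in2\pi\Z$ and put $T\coloneqq T(t_0+s)$, so that $Tz^n=z^n$ for all $n$. The operator $T(s)K$ is AM-singular and $\applied{\phi}{T(s)Ke}=\applied{\phi}{Ke}>0$. Replacing $K$ by $T(s)K$, we may therefore assume that $K\leq T$. By Proposition~\ref{prop:classes}(b), Lemma~\ref{lem:key} applies with $\psi=\phi$. Let $x$ and $S$ be as in that lemma.

The space $H\coloneqq\{f\in C(X):Tf=f\}$ is a sublattice, because $T\abs f-\abs f$ is positive with integral zero for $f\in H$. Hence the closure $F$ of $\{fx:f\in H\}$ in $E$ is a sublattice. By Lemma~\ref{lem:commute}, multiplication by a function in $H$ commutes on $C(X)$ with $K$ and $T$, and thus with $S$. For $f\in H$ we obtain
\[ \abs{fx}\leq\abs f\,SKx=S(\abs f\,Kx)=S\abs{K(fx)}. \]
This shows that $K$ is bounded below on $F$. Therefore $F\cap[-e,e]$ is compact.

This set contains the real and imaginary parts of all $z^nx$. Hence a subsequence of $(z^nx)$ converges in $E_\C$, and then also in $L^1(\mu)$. By Bessel's inequality, $z^nx\to0$ weakly in $L^1(\mu)$, so the limit is zero. This contradicts $\norm{z^nx}_1=\applied{\phi}{x}>0$.
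\end{proof}

We can now prove the theorem from the introduction.

\begin{theorem}\label{thm:main}
Let $\cT=(T(t))_{t\in[0,\infty)}$ be a positive and irreducible $C_0$-semigroup on $E$ with generator $A$. Assume that $\cT$ is Abel bounded or that it has a subinvariant functional $\phi>0$. If $T(t_0)\geq K>0$ for some $t_0\geq0$ and an AM-singular operator $K$, then $\sigma_p(A)\cap i\R\subseteq\{0\}$.
\end{theorem}
\begin{proof}
Let $Az=i\alpha z$ with $z\neq0$ and $\alpha\in\R$. Then $T(t)z=\exp(i\alpha t)z$ and $T(t)\abs z\geq\abs z$. By Lemma~\ref{lem:fixed}, there is a strictly positive subinvariant functional and $\abs z$ is quasi-interior. Hence $K\abs z\neq0$, and Theorem~\ref{thm:local} forces $\alpha=0$.
\end{proof}

The rotation group on $L^2(\Gamma)$ shows that weak compactness of $K$ would not be enough. On the other hand, our hypothesis is strictly weaker than those of \cite{gerlach} and \cite{GG}, even for Markov semigroups on $L^2$.

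\begin{exa}\label{ex:noise}
Equip $\Omega\coloneqq\{-1,1\}^\N$ with its Haar measure and let $(T(t)f)(\omega)$ be the expectation of $f(\omega\xi)$, where the coordinates of $\xi\in\Omega$ are independent with mean $\exp(-t)$. This defines a positive contractive $C_0$-semigroup on $L^p(\Omega)$. It is irreducible because $T(t)f\to\int f$ as $t\to\infty$. For $p>1$ and $t>0$, Bonami's inequality \cite{bonami} states that $T(t)$ maps $L^p$ into $L^q$ for some $q>p$. By Proposition~\ref{prop:classes}, $T(t)$ is then AM-singular.

Now let $p\geq1$, $t\geq0$, and let $0\leq K\leq T(t)$ be AM-compact on $L^p(\Omega)$. The coordinate functions $r_n$ are order bounded and weakly null, so $\int r_nKr_n\to0$. The form $(f,g)\mapsto\int gKf$ is given by a measure on $\Omega\times\Omega$ that is dominated by the distribution of $(\omega\xi,\omega)$. The strong law of large numbers therefore implies
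\[ \frac1N\sum_{n=1}^N\int r_nKr_n\to\exp(-t)\int K\one\qquad(N\to\infty). \]
Hence $K=0$.
\end{exa}

The next example shows that Abel boundedness cannot be replaced by a polynomial growth bound, however small its exponent.

\begin{exa}\label{ex:growth}
Let $E$ be the $L^p$-space of all sequences $f=(f_n)_{n\in\N_0}$ in $L^p(\Gamma)$ with $\norm f^p\coloneqq\sum(n+1)^{-2}\norm{f_n}_p^p<\infty$, where $\Gamma$ carries normalized arc length. Define
\[ (Mf)_0\coloneqq2f_1+\Bigl(\int f_0\Bigr)\one,\qquad(Mf)_n\coloneqq2f_{n+1}+f_{n-1}\quad(n\geq1). \]
The operator $M$ commutes with the rotation $V(t)$ of all components by the angle $t$. Thus $T(t)\coloneqq V(t)\exp(t(M-3))$ is a positive $C_0$-semigroup. For $t>0$ and $m,n\in\N_0$ there is $c>0$ with $(T(t)f)_n\geq c\int f_m$ for all $f\geq0$. Hence the semigroup is irreducible and $T(t)$ dominates a positive operator of rank one.

On the unweighted $L^1$- and $L^\infty$-spaces, $M$ has norm at most $3$, and $M$ changes the index $n$ by at most one. For $p=1$ this gives $\norm{M^k}\leq3^k(k+1)^2$ and thus $\norm{T(t)}=O(t^2)$. By interpolation, $\norm{T(t)}=O(t^{2/p})$ for every $p$. Nevertheless, $z_n(\zeta)\coloneqq(2-2^{-n})\zeta$ defines a vector $z\in E_\C$ with $Mz=3z$, so that $T(t)z=\exp(it)z$.
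\end{exa}

\section{Strong Convergence of the Semigroup}\label{sec:convergence}

We call an operator $K$ on $E$ \emph{admissible} if it is AM-compact, or disjointly strictly singular, or if $E$ is an $L^p$-space and $K$ is AM-singular. By Proposition~\ref{prop:classes}, admissible operators are order weakly compact.

In the setting of Section~\ref{sec:rep}, a Borel set $Y\subseteq X$ is \emph{invariant} if $T(t)\one_Y=\one_Y$ for all $t\in R$. In this case Lemma~\ref{lem:commute} shows that multiplication by $\one_Y$ commutes with every operator $0\leq L\leq T(t)$. If $e$ is quasi-interior, it follows that
\[ \applied{\psi_Y}{y}\coloneqq\int_Yy\,d\mu\qquad(y\in E) \]
defines a functional $\psi_Y\in\fix(\cT')$. We call an invariant set $Y$ \emph{fragmented} if $\mu(Y)>0$ and if for all $t\in R$, $n\in\N$ and $\eta>0$ there is a partition $Y=A_1\cup\dots\cup A_n$ into Borel sets such that
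\[ \mu(A_i)\leq\frac2n\quad(i=1,\dots,n)\qquad\text{and}\qquad\sum_{i=1}^n\norm{T(t)\one_{A_i}-\one_{A_i}}_1<\eta. \]
By Theorem~\ref{thm:tail} in the appendix, fragmented sets are the only obstruction to convergence in $L^1(\mu)$ when $G$ is divisible. We first show that admissible minorants vanish on them. The coding in the first step of the proof is in the spirit of Jones and Schmidt \cite{JS}. That a diagonal part forces an operator to fix a copy of the space is an idea from the theory of operators on $L^1$, see \cite{ES,kalton}.

\begin{prop}\label{prop:vanish}
In the setting of Section~\ref{sec:rep}, let $e$ be quasi-interior and let $Y$ be fragmented. If $K$ is admissible and $0\leq K\leq T(t)$ for some $t\in R$, then $\applied{\psi_Y}{Ke}=0$.
\end{prop}
\begin{proof}
Assume that $\applied{\psi_Y}{Ke}=\int_YK\one_Y\,d\mu>0$. Put $T\coloneqq T(t)$ and
\[ \partial(A)\coloneqq\norm{T\one_A-\one_A}_1=2\int_{X\setminus A}T\one_A\,d\mu. \]
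The set function $\partial$ is countably subadditive and invariant under complements.

\emph{Step 1: AM-compact operators and $L^p$-spaces.}
Let $1\leq p<\infty$ and let $W\subseteq Y$ be a Borel set with $\kappa\coloneqq\int_WK\one_W\,d\mu>0$. For $k\in\N$ choose partitions $(A^k_i)_{i\leq k}$ of $Y$ such that $\mu(A_i^k)\leq2/k$ and $\sum_{k,i}\partial(A_i^k)<\kappa/3$. Let $\Sigma\coloneqq\prod_k\{1,\dots,k\}$ and define $\pi\colon Y\to\Sigma$ by $\pi(\omega)_k=i$ for $\omega\in A_i^k$. The image $\rho$ of $\mu|_Y$ under $\pi$ has no atoms. The map $Vf\coloneqq\one_W\cdot(f\circ\pi)$ is a contractive lattice homomorphism from $L^p(\rho)$ to $L^p(\mu)$.

There is a positive measure $\nu$ on $\Sigma\times\Sigma$ such that
\[ \int Vg\cdot KVf\,d\mu=\int f(\sigma)g(\tau)\,d\nu(\sigma,\tau) \]
for all bounded Borel functions $f,g$. Indeed, the formula defines an additive set function on the clopen rectangles, which extends to a measure by compactness. Both marginals are dominated by $\rho$, so the formula carries over to bounded Borel functions.

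The total mass of $\nu$ is $\kappa$, and $\nu\{\sigma_k\neq\tau_k\}\leq\sum_i\partial(A_i^k)$. Thus the mass outside the diagonal is less than $\kappa/3$. Let $d$ be the $\rho$-density of the marginal of the diagonal part of $\nu$, and let $d_1,d_2$ be the densities of the two marginals of the remaining part. Then $\int(d-d_1-d_2)\,d\rho>0$. Hence $D\coloneqq\{d-d_1-d_2\geq c\}$ has positive measure for some $c>0$.

Let $f$ be bounded and zero outside $D$, and put $g\coloneqq\abs f^{p-1}\sgn f$. Since $\abs{f(\sigma)g(\tau)}\leq\abs{f(\sigma)}^p+\abs{f(\tau)}^p$, we have
\[ \int Vg\cdot KVf\,d\mu\geq\int(d-d_1-d_2)\abs f^p\,d\rho\geq c\norm f_{L^p(\rho)}^p. \]
H\"older's inequality and density now give
\begin{equation}\label{eq:below}
c\norm f_{L^p(\rho)}\leq\norm{\one_WKVf}_{L^p(\mu)}\leq\norm{Vf}_{L^p(\mu)}\leq\norm f_{L^p(\rho)}\qquad(f\in L^p(D,\rho)).
\end{equation}
Therefore $F\coloneqq VL^p(D,\rho)$ is a closed sublattice of $L^p(W,\mu)$ on which $\one_WK$ is bounded below. As $\rho$ has no atoms, $F\cap[-\one,\one]$ is not compact.

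If $K$ is AM-compact on $E$, then it maps the unit ball of $L^\infty(\mu)$ to a relatively compact subset of $L^1(\mu)$. The choice $p=1$, $W=Y$ gives a contradiction.

If $E$ is an $L^p$-space, then $e$ and $\phi$ are strictly positive functions, and division by $e$ identifies $E$ with $L^p(w\mu)$, where $w=e^{p-1}/\phi$. Take $W\coloneqq Y\cap\{1/N\leq w\leq N\}$ with $N$ so large that $\kappa>0$. For functions supported in $W$, the norms of $E$ and $L^p(\mu)$ are equivalent. Thus \eqref{eq:below} shows that $K$ is not AM-singular on $E$.

\emph{Step 2: Disjointly strictly singular operators.}
Lemma~\ref{lem:key}, applied to $\psi_Y$, yields $x\in[0,e]$ with $\beta\coloneqq\int_Yx\,d\mu>0$ and $x\leq Bx$, where $B\coloneqq SK$. The operator $B$ is order weakly compact, and $Be\leq be$, $B'\phi\leq b\phi$ for $b\coloneqq a/(\lambda-1)$. We apply Lemma~\ref{lem:commute} to $T^jK\leq T^{j+1}$, use $\norm{T^{j+1}\one_C-\one_C}_1\leq(j+1)\partial(C)$, and sum over $j$. This gives a constant $M$ such that
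\begin{equation}\label{eq:almost}
\norm{B(\one_Cx)-\one_CBx}_1\leq M\partial(C)^{1/2}
\end{equation}
for every Borel set $C$.

By Lemma~\ref{lem:extend} we can fix integers $n_k$, increasing so fast that $\norm{B\one_A}\leq2^{-k}$ whenever $\mu(A)\leq2/n_k$, and that $\sum_{j>k}2/n_j\leq\beta/(2n_k)$. By the same lemma we can then fix $0<\delta_k\leq\beta/(8n_k)$ such that
\begin{equation}\label{eq:delta}
\norm{Bf}\leq2^{-k-1}\frac{\beta}{4n_k\norm\phi}\qquad\text{if }\ \abs f\leq b\one,\quad\norm f_1\leq(2b+1)\delta_k.
\end{equation}
Since $Y$ is fragmented, there are sets $A_k$ with $\mu(A_k)\leq2/n_k$ and $\int_{A_k}x\,d\mu\geq\beta/n_k$ for which the numbers $\partial(A_k)$ are as small as we please. The sets $C_k\coloneqq A_k\setminus\bigcup_{j>k}A_j$ are disjoint, and $x_k\coloneqq\one_{C_k}x$ satisfies $\norm{x_k}_1\geq\beta/(2n_k)$. In view of $\partial(C_k)\leq\sum_{j\geq k}\partial(A_j)$ and \eqref{eq:almost}, we can choose the $A_k$ in such a way that
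\begin{equation}\label{eq:errors}
\sum_{j\geq k}\norm{Bx_j-\one_{C_j}Bx}_1\leq\delta_k\qquad(k\in\N).
\end{equation}

The functions $x_k$ need not belong to $E$. However, $y_k\coloneqq x\wedge Bx_k$ does, and $\norm{y_k}\leq2^{-k}$. Hence we may define
\[ u_k\coloneqq\Bigl(2y_k-x-2\sum_{j>k}y_j\Bigr)^+\in E. \]
Then $0\leq u_k\leq y_k\leq Bx_k$. For $j>k$ we have $u_j\leq(2y_j-x)^+$ and $u_k\leq(x-2y_j)^+$, so the $u_k$ are disjoint. Next, $x\leq Bx$ and the disjointness of the sets $C_k$ imply that
\[ x_k=x\wedge(\one_{C_k}Bx)=\Bigl(2x_k-x-2\sum_{j>k}x_j\Bigr)^+. \]
Together with \eqref{eq:errors}, this gives $\sum_{j\geq k}\norm{y_j-x_j}_1\leq\delta_k$ and $\norm{u_k-x_k}_1\leq2\delta_k$. In particular, $\norm{u_k}\geq\beta/(4n_k\norm\phi)$. Moreover, the function $f_k\coloneqq\abs{Bu_k-\one_{C_k}Bx}$ satisfies the conditions in \eqref{eq:delta}, whence $\norm{Bf_k}\leq2^{-k-1}\norm{u_k}$.

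Let $u=\sum c_ku_k$ be a finite linear combination. Then
\[ \sum\abs{c_k}x_k\leq\Bigl\lvert\sum c_k\one_{C_k}Bx\Bigr\rvert\leq\abs{Bu}+\sum\abs{c_k}f_k. \]
Applying $B$, we obtain the inequality $\abs u\leq B\abs{Bu}+\sum\abs{c_k}Bf_k$ in $E$. By disjointness, $\abs{c_k}\norm{u_k}\leq\norm u$, and therefore
\[ \norm u\leq\norm B\norm S\norm{Ku}+\tfrac12\norm u. \]
Thus $K$ is not disjointly strictly singular, which completes the proof.
\end{proof}

To return from $L^1(\mu)$ to $E$, we split $T(t)$ into an order weakly compact part and a small remainder. Splittings of this kind are familiar from \cite{gerlach,GG}, where the remainder is controlled through the order continuity of the norm. The following argument works on every Banach lattice.

\begin{lemma}\label{lem:exhaust}
Let $\cT$ be a positive and bounded semigroup with a fixed point $e>0$. Suppose that for every $\psi\in\fix(\cT')_+$ with $\applied{\psi}{e}>0$ there are $s\in R$ and an order weakly compact operator $0\leq K\leq T(s)$ with $\applied{\psi}{Ke}>0$. Then for every $\eps>0$ there are $t\in R$ and an order weakly compact operator $0\leq L\leq T(t)$ with $\norm{e-Le}<\eps$.
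\end{lemma}
\begin{proof}
Let $\mathscr Q$ be the set of all operators $T(t)-L$, where $t\in R$ and $L$ is order weakly compact with $0\leq L\leq T(t)$. It contains every $T(t)$, and it is closed under products because
\[ (T(s)-K)(T(t)-L)=T(s+t)-\bigl(T(s)L+K(T(t)-L)\bigr). \]
The set $\mathscr Qe\subseteq E_+$ is convex. Indeed, multiplication by $T(s)$ from the right does not change the value at $e$, so any two of its points can be represented with the same $t$.

Assume that $0\notin\overline{\mathscr Qe}$. By the Hahn--Banach theorem there is $\psi_0\in E'$ with $\psi_0\geq1$ on $\mathscr Qe$. Passing to $\abs{\psi_0}$, we may assume that $\psi_0\geq0$. Put $M\coloneqq\sup_t\norm{T(t)'\psi_0}$ and
\[ \Psi\coloneqq\{\psi\in E'_+:\psi\geq1\text{ on }\mathscr Qe\text{ and }\norm{T(t)'\psi}\leq M\text{ for all }t\in R\}. \]
This set is non-empty, convex, weak$^*$ compact and invariant under $Q'$ for every $Q\in\mathscr Q$. The minimizers of $\psi\mapsto\applied{\psi}{e}$ on $\Psi$ form a non-empty, compact and convex set that is invariant under $\cT'$. By the Markov--Kakutani theorem, one of them, say $\psi$, lies in $\fix(\cT')$. As $\applied{\psi}{e}\geq1$, we can choose $s$ and $K$ as in the hypothesis. Then $(T(s)-K)'\psi\in\Psi$ takes the value $\applied{\psi}{e}-\applied{\psi}{Ke}$ at $e$, contrary to minimality.
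\end{proof}

\begin{theorem}\label{thm:convergence}
Let $G$ be divisible and let $\cT=(T(t))_{t\in R}$ be a positive and bounded semigroup on $E$ with a quasi-interior fixed point $e$ and a strictly positive $\phi\in\fix(\cT')$. Suppose that for every $0<\psi\in\fix(\cT')$ there are $t\in R$ and an admissible operator $0\leq K\leq T(t)$ with $\applied{\psi}{Ke}>0$. Then $\cT$ converges strongly.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:vanish} there is no fragmented set. Hence $\cT$ converges strongly on $L^1(\mu)$ by Theorem~\ref{thm:tail}(a). Let $y\in[-e,e]$ and $\eps>0$, and choose $t$ and $L$ according to Lemma~\ref{lem:exhaust}. Since $T(t)-L$ is positive and maps $e$ to $e-Le$,
\begin{equation}\label{eq:transfer}
\norm{T(t+r)y-T(t+s)y}\leq\norm{L(T(r)y-T(s)y)}+2\eps\qquad(r,s\in R).
\end{equation}
By Lemma~\ref{lem:extend}, the right-hand side is at most $3\eps$ for all sufficiently large $r$ and $s$. Thus $(T(r)y)$ is a Cauchy net in $E$. As $\cT$ is bounded and $E_e$ is dense, the assertion follows.
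\end{proof}

For irreducible semigroups a single minorant suffices.

\begin{theorem}\label{thm:irreducible}
Let $\cT=(T(t))_{t\in R}$ be a positive, bounded and irreducible semigroup on $E$. Assume that $T(t_0)\geq K>0$ for some $t_0\in R$, where $K$ is admissible or Dunford--Pettis.
\begin{enumerate}[\upshape (a)]
\item If $R=[0,\infty)$ and $\fix(\cT)\neq\{0\}$, then there are a quasi-interior $e\in\fix(\cT)$ and a strictly positive $\phi\in\fix(\cT')$ such that
\[ \lim_{t\to\infty}T(t)y=\applied{\phi}{y}e\qquad(y\in E). \]
\item If $R=\N_0$ and $T\coloneqq T(1)$, then $\sigma_p(T^n)\cap\Gamma\subseteq\{1\}$ for some $n\in\N$. If $\fix(\cT)\neq\{0\}$, then $n$ can be chosen such that $T^{nk}$ converges strongly as $k\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $T$ has no unimodular eigenvalue in (b), take $n=1$. In all remaining cases, Lemma~\ref{lem:fixed} applies to the modulus of an eigenvector. It yields a quasi-interior $e\in\fix(\cT)$ and a strictly positive $\phi\in\fix(\cT')$, and we may assume that $\applied{\phi}{e}=1$. Moreover, $Ke>0$ and every $0<\psi\in\fix(\cT')$ is strictly positive, so $\applied{\psi}{Ke}>0$.

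Suppose that $K$ is Dunford--Pettis. The closed invariant ideal $\{y:KT(s)\abs y=0\text{ for all }s\in R\}$ equals $\{0\}$, so that $KT(s)Ke>0$ for some $s$. The operator $KT(s)K\leq T(2t_0+s)$ is AM-compact by Proposition~\ref{prop:classes}. We may thus assume that $K$ is admissible.

(a) By Theorem~\ref{thm:convergence}, $T(t)y$ converges to a fixed point $y_\infty$. The positive and negative parts of $v\coloneqq y_\infty-\applied{\phi}{y}e$ are fixed by Lemma~\ref{lem:fixed}(b). They cannot both be quasi-interior, so one of them is zero. Now $\applied{\phi}{v}=0$ implies $v=0$.

(b) Let $Y\subseteq X$ be invariant, and let $L_k$ be given by Lemma~\ref{lem:exhaust} for $\eps=1/k$. Then $L_k\one_Y\in E$ by Lemma~\ref{lem:extend}, and $0\leq\one_Y-L_k\one_Y\leq e-L_ke$. Hence $(L_k\one_Y)$ is a Cauchy sequence in $E$ with limit $\one_Y$. By irreducibility, one of the disjoint fixed points $\one_Y$ and $e-\one_Y$ is zero. Proposition~\ref{prop:vanish} and Theorem~\ref{thm:tail}(b) now provide $n$ such that $(T^{nk})_k$ converges strongly on $L^1(\mu)$. In \eqref{eq:transfer} we can arrange that $n$ divides $t$, by replacing $L$ with some $LT^j$. Thus $(T^{nk})_k$ converges strongly on $E$, which also implies the spectral assertion.
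\end{proof}

\begin{rem}
\begin{enumerate}[(a)]
\item Theorem~\ref{thm:convergence} contains \cite[Thm.~3.9]{GG}. There, the norm is order continuous, $\cT$ has a quasi-interior fixed point $e$, every $y\geq0$ with $T(t)y\geq y$ for all $t$ is fixed, and for every fixed $y>0$ there is an AM-compact $0\leq K\leq T(t)$ with $Ky>0$.

Under these assumptions, let $0<\psi\in\fix(\cT')$. Its absolute null ideal $N$ is an invariant projection band. The component $e_1>0$ of $e$ in $N^\perp$ satisfies $T(t)e_1\geq e_1$ and is thus fixed. For a suitable $K$ we get $0<Ke_1\leq e_1$, and hence $\applied{\psi}{Ke}>0$. Furthermore, $E$ carries a strictly positive functional. If $\psi$ is chosen in the weak$^*$ closed convex hull of its orbit, then the fixed point $e-e_1\in N$ vanishes, so $\psi$ is strictly positive.

\item For AM-compact minorants, the proof of Lemma~\ref{lem:exhaust} produces AM-compact operators $L$. It thereby verifies the relative quasi-compactness assumed in \cite{GH}, which gives a second route to this case of Theorem~\ref{thm:convergence}.

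\item We do not know whether Theorem~\ref{thm:irreducible} holds for all AM-singular operators $K$ when $E$ is not an $L^p$-space.
\end{enumerate}
\end{rem}

\appendix

\section{The tail space}

We prove the dichotomy used in Section~\ref{sec:convergence}. The argument combines Rokhlin's lemma with a functional analytic version of the tail $\sigma$-field of a Markov process; for the latter see, e.g., \cite{derriennic}. In this appendix all norms are $L^1$-norms.

\begin{theorem}\label{thm:tail}
Let $(X,\mu)$ be a probability space and let $\cT=(T(t))_{t\in R}$ be a positive semigroup on $L^1(\mu)$ that preserves $\one$ and the integral. Assume that there is no fragmented set.
\begin{enumerate}[\upshape (a)]
\item If $G$ is divisible, then $\cT$ converges strongly.
\item If $R=\N_0$ and every invariant set has measure $0$ or $1$, then $(T(nk))_{k}$ converges strongly for some $n\in\N$.
\end{enumerate}
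\end{theorem}
\begin{proof}
Consider the Banach lattice of bounded nets $(f_r)_{r\in R}$ in $L^1(\mu)$ modulo null nets, with the norm $\limsup_r\norm{f_r}$. For $t\in R$ and $f\in L^1(\mu)$, let $J_tf$ be the class of a net with entries $T(r-t)f$ for $r\geq t$. Then
\[ J_t=J_{t+s}T(s)\qquad\text{and}\qquad\norm{J_tf}=\lim_s\norm{T(s)f}. \]
Let $Z$ be the closure of the increasing union of the ranges of the $J_t$. From $T(r)\abs{T(s)f}\geq\abs{T(r+s)f}$ we obtain
\[ \bigl\lVert J_{t+s}\abs{T(s)f}-\abs{J_tf}\bigr\rVert=\norm{T(s)f}-\norm{J_tf}, \]
which tends to zero along $s\in R$. Hence $Z$ is a sublattice, and the vectors $J_tf$ with $f\geq0$ are dense in $Z_+$. So the norm is additive on $Z_+$, and $J_0\one$ is quasi-interior. By Kakutani's theorem, $Z=L^1(\Omega,m)$ for a probability space $(\Omega,m)$, with $J_0\one=\one$.

The shifts $(f_r)\mapsto(f_{r+s})$ induce isometric lattice homomorphisms $U(s)$ on $Z$ with $U(s)J_t=J_tT(s)$. They are surjective because $U(s)J_{t+s}=J_t$. Thus $U$ extends to an action of $G$ by measure preserving automorphisms of the measure algebra of $\Omega$.

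By the mean ergodic theorem of Alaoglu and Birkhoff, applied in $L^2(\mu)$, there is a projection $P$ of $L^1(\mu)$ onto $\fix(\cT)$ such that $Pf$ lies in the closed convex hull of the orbit of $f$. If $g\in Z$ is fixed by $U$, it follows that $\norm{J_0Pf-g}\leq\norm{J_tf-g}$ for all $t$ and $f$. Therefore $J_0$ is an isometric lattice isomorphism from $\fix(\cT)$ onto $\fix(U)$. In particular, the invariant sets of $\cT$ and of $U$ correspond to each other. The non-atomic part $\Omega_0$ of $\Omega$ is invariant, so $\one_{\Omega_0}=J_0\one_Y$ for an invariant set $Y\subseteq X$.

We claim that $Y$ is fragmented if $m(\Omega_0)>0$. Fix $t\in R$, $n\in\N$ and $\delta>0$. There is a partition of $\Omega_0$ into sets $D_1,\dots,D_n$ of equal measure such that $\norm{U(t)\one_{D_i}-\one_{D_i}}<\delta$. To see this, restrict $U(t)$ to a separable, non-atomic subalgebra that is invariant under $U(\pm t)$. There it is induced by an invertible transformation of a Lebesgue space. The periodic part splits into $n$ invariant sets of equal measure. On the aperiodic part, Rokhlin's lemma \cite{halmos} provides a tower of height $N$ whose complement has measure less than $1/N$. Cutting the base and the complement into $n$ parts of equal measure yields sets with error at most $4/N$.

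Choose $r\in R$ and $f_1,\dots,f_n$ with $\norm{J_rf_i-\one_{D_i}}<\delta$. By the definition of the norm and the lattice operations in $Z$, the functions $g_i\coloneqq T(s)f_i$ satisfy
\begin{gather*}
\norm{T(t)g_i-g_i}<3\delta,\qquad\norm{g_i\wedge(\one-g_i)}<\delta,\\
\Bigl\lVert\one_Y-\sum g_i\Bigr\rVert<n\delta,\qquad\norm{g_i}<\frac1n+\delta
\end{gather*}
for all sufficiently large $s$. The indicator function of $A_i'\coloneqq\{g_i>1/2\}$ is within $\delta$ of $g_i$. Hence $\sum\one_{A_i'}=\one_Y$ outside a set of measure less than $2n\delta$. By modifying the $A_i'$ on this set we obtain a partition $(A_i)$ of $Y$ with $\norm{\one_{A_i}-g_i}<(2n+1)\delta$. As $\delta$ is arbitrary, the claim follows.

By assumption, $\Omega$ is therefore purely atomic. Every orbit of atoms under $U$ is finite, since its members have the same measure.

(a) A divisible group has no non-trivial finite quotient, so $U(s)=I$ for all $s$. This means that $\lim_rT(r)(I-T(s))f=0$ for all $s\in R$ and $f\in L^1(\mu)$. Since $f-Pf$ lies in the closed linear span of the vectors $(I-T(s))f$, we conclude that $\lim_rT(r)f=Pf$.

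(b) In this case the atoms form a single orbit, so $U(n)=I$ for some $n\in\N$. Thus $T(k)(I-T(n))\to0$ strongly, and the mean ergodic theorem for $T(n)$ completes the proof as in (a).
\end{proof}

\end{document}
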